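\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-1}

\begin{document}
\title{Mach beams and arrested collapse of a spin-wave bullet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The field radiated by an intense (2+1)-dimensional packet of backward volume spin waves is derived from the cubic wave equation with the full magnetostatic dispersion. The derivation is rigorous in the limit of wavelengths long compared with the film thickness, and it allows any strength of self-focusing. We prove that in this limit the collapse is arrested and that all of the backward radiation goes into two straight, non-diffracting beams. Their profile and power are expressed explicitly through the packet. Each beam makes the angle $\alpha$ with the backward axis, where $\sin\alpha=4\pi M_s/(H+4\pi M_s)$. The beams are Mach lines. They coincide with the motion-modified caustics, by which such beams have been explained, only at $H=2\pi M_s$.
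\end{abstract}

\maketitle

A solitary wave loses energy when it is phase matched to linear waves of the medium. In one dimension this loss is well understood, and for a broad soliton it is exponentially small \cite{Wai,Akhmediev,Moston}. Karpman predicted a similar loss for two-dimensional packets with higher-order dispersion \cite{Karpman}. Here the problem is harder, because the source of the radiation is itself collapsing. Resonant radiation from collapsing light bullets, for example, has been studied by measurement and simulation \cite{Roger}.

Spin-wave bullets form in yttrium iron garnet (YIG) films magnetized along the direction of propagation \cite{Buttner}. Kostylev, Serga and Hillebrands \cite{KSH} discovered that a collapsing bullet emits two narrow beams backwards. They reproduced the beams by simulating a cubic equation with the full spin-wave dispersion. To explain the angle they replaced the bullet by a moving linear point source and located its caustics numerically for one set of parameters.

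Spin-wave caustics of immobile sources \cite{Camley,Schneider} have since been generated nonlinearly \cite{Sebastian}, classified \cite{Wartelle} and followed through reflection \cite{Vilsmeier}. Magnonic Mach cones are known for prescribed moving fields and for obstacles in a flow \cite{Yan,Iacocca}. We know of no work that derives the beams of a bullet from the nonlinear equation, or that gives a formula for their angle, shape or power.

Here we give such a derivation for long waves. We show (i) that the packet obeys a limiting equation in which collapse is always arrested, (ii) that its radiation consists of two explicitly given Mach beams, and (iii) that these beams are present for generic packets and for self-trapped bullets, whose loss rate is algebraic in the amplitude.

Consider an unbounded film of thickness $d$ in the $(y,z)$ plane, with the field $H$ along $z$. Let $\omega_H$ and $\omega_M$ be the Larmor frequencies of $H$ and $4\pi M_s$, and put
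\[
\mu=\frac{\omega_M}{\omega_H},\quad
\omega_\perp^2=\omega_H(\omega_H+\omega_M),\quad
v_0=\frac{\omega_H\omega_M d}{4\omega_\perp}.
\]
We measure lengths in units of $d$, velocities in units of $v_0$, and frequencies from $\omega_\perp$. With a suitable unit of amplitude, the single-branch model of Ref.~\cite{KSH} after the end of the driving pulse is
\begin{equation}
i\partial_t a=\Omega(-i\nabla)a-|a|^2a-i\Gamma a. \label{model}
\end{equation}
Here $\Omega(\mathbf k)=(\omega-\omega_\perp)d/v_0$, and $\Gamma\ge0$ is the damping.

The dipolar field makes the spectrum conical at $\mathbf k=0$:
\begin{equation}
\Omega=h+r,\qquad h(k_y,k_z)=\frac{\mu k_y^2-k_z^2}{k}. \label{cone}
\end{equation}
With $s=k_y/k=\sin\theta$ and $c=k_z/k=\cos\theta$, the group velocity on the cone is
\begin{equation}
v_y=s[\mu+(1+\mu)c^2],\quad v_z=-c[1+(1+\mu)s^2]. \label{vg}
\end{equation}
Waves with $k_z<0$ thus move forward, and waves with $k_z>0$ move backward.

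We need only three properties of the real function $\Omega$. Here and below $C$ denotes various constants.

(D1) $|r|\le Ck^2$ for all $\mathbf k$.

(D2) $r/k^2\to b>0$ when both $k\to0$ and $k_y/k_z\to0$.

(D3) $\Omega$ is nonincreasing in $k_z$ in some box $|k_y|<k_1$, $0<k_z<k_1$.

All three hold for the exact Damon--Eshbach spectrum \cite{DE}. To see this, put $\omega^2=\omega_\perp^2+\omega_H\omega_Mw$. After a factor $1+w$ is cancelled, the dispersion relation reads
\begin{equation}
G\equiv2w[k+\Phi(\sigma)]-h=0,\qquad \sigma=k^2+k_z^2/w, \label{DE}
\end{equation}
where $\Phi(\sigma)=\sqrt\sigma\coth\sqrt\sigma$. For $\sigma>-\pi^2$ this function is concave and increases from $-\infty$, and $\Phi=1+\sigma/3+O(\sigma^2)$. The principal branch is the surface wave ($0<w\le\mu/2$) where $h>0$. Where $h\le0$ it is the lowest volume wave ($-1<w<0$, $-\pi^2<\sigma<0$).

In both cases $\Phi\ge-k$. For $k\le1$ this keeps $\sigma$ away from $-\pi^2$, so $|\Phi-1|\le C|\sigma|$. We also have
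\[
2w-h=-2wk-2w(\Phi-1),\qquad w\sigma=wk^2+k_z^2 .
\]
These relations give first $w=O(k)$ and then $2w-h=O(k^2)$. Since $\Omega$ is bounded and $\Omega=2w-\mu w^2/(2+2\mu)+O(w^3)$, (D1) follows. Near the axis they give $2w-h=k^2/3+o(k^2)$, which is (D2) with $b=1/3-\mu/(8+8\mu)$. Finally,
\begin{align*}
\partial_wG&=2[k+\Phi-\sigma\Phi'+k^2\Phi'],\\
\partial_{k_z}G&=c[1+2w+(1+\mu)s^2+4k(1+w)\Phi'].
\end{align*}
Concavity gives $\Phi-\sigma\Phi'\ge1$, so both derivatives are positive for small $k$ and $c>0$. Hence $w$ decreases with $k_z$ on each side of the line $h=0$. Across that line it passes from positive to negative values. This proves (D3).

We now specify the packet. Let $\varepsilon\ll1$ be its typical wave number, put $\Gamma=\varepsilon^2\gamma$, and write
\begin{equation}
\begin{gathered}
a=\varepsilon A_\varepsilon(Y,Z,T),\\
Y=\varepsilon^{3/2}y,\quad Z=\varepsilon(z-t),\quad T=\varepsilon^2t .
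\end{gathered}\label{scale}
\end{equation}
In this scaling dispersion, diffraction and nonlinearity are of the same order. No slowly varying envelope is assumed, so the packet may shrink to a single carrier wavelength.

Let $p$ and $q$ be the wave numbers conjugate to $Y$ and $Z$. A hat denotes the unitary Fourier transform, and $\Pi_\pm$ projects onto $\pm q>0$. We write $\|\cdot\|$ for the $L^2$ norm, so that $\|A\|^2$ is the wave action, and $F(A)=|A|^2A$. The initial profile $A_\varepsilon(0)=A_0$ is independent of $\varepsilon$. We call it \textit{admissible} if it belongs to the Sobolev space $H^2$, contains only forward waves ($\Pi_+A_0=0$), and satisfies
\[
\int(1+p^2)|q|^{-1}|\hat A_0|^2\,dp\,dq<\infty .
\]
Its size is not restricted. The limiting equation is
\begin{equation}
\begin{gathered}
i\partial_TA=m_0A-\Pi_-F(A)-i\gamma A,\\
m_0=bq^2+\beta p^2/|q|,\qquad\beta=\mu+\tfrac12 ,
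\end{gathered}\label{limit}
\end{equation}
where $m_0$ acts as a Fourier multiplier. For a narrow spectrum around a carrier $q_0$ one may formally drop $\Pi_-$ and replace $|q|$ by $|q_0|$ in the last term of $m_0$. This gives the parabolic nonlinear Schr\"odinger equation, in which intense packets collapse. The diffraction term is of Kadomtsev--Petviashvili type \cite{KP}. The projector arises as in the reduction of the half-wave equation to the cubic Szeg\H{o} equation \cite{GG}. We shall use the integrals
\begin{gather*}
P=\int|q||\hat A|^2,\qquad K=\int m_0|\hat A|^2,\\
E=K-\tfrac12\int|A|^4 .
\end{gather*}

Our results, for fixed $\mu>0$, $\gamma\ge0$ and admissible $A_0$, are as follows.

(i) \textit{Equation (\ref{limit}) has a solution, continuous in $H^2$, for all $T\ge0$, and}
\begin{equation}
K(T)\le2E(0)+\frac{P(0)^3}{2\pi^2\beta}. \label{arrest}
\end{equation}
\textit{For every $T_1<\infty$ and all small $\varepsilon$, the solution of Eq.~(\ref{model}) exists for $0\le T\le T_1$. As $\varepsilon\to0$, $A_\varepsilon\to A$ in $H^2$ uniformly on this interval.}

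(ii) \textit{Define}
\begin{equation}
\sin\alpha=\frac{\mu}{1+\mu},\quad \kappa=\tan\alpha,\quad U=(1+\sin\alpha)^2. \label{angle}
\end{equation}
\textit{Let $g(Y,T)=\int|A|^2A\,dZ$, and let $g_\pm$ be its parts with $\pm p>0$. For every $T$ the backward-moving field satisfies $\|\Pi_+A_\varepsilon-B_\varepsilon\|=o(\sqrt\varepsilon)$, where}
\begin{equation}
B_\varepsilon=\frac{i\varepsilon}{U}e^{-\gamma\tau}\sum_\pm g_\pm\big(Y\pm\sqrt\varepsilon\,\kappa Z,\;T-\tau\big) \label{beams}
\end{equation}
\textit{for $0<\tau\equiv-\varepsilon Z/U<T$, and $B_\varepsilon=0$ elsewhere. The radiated action is}
\begin{equation}
\|\Pi_+A_\varepsilon\|^2=\frac\varepsilon U\int_0^Te^{-2\gamma\tau}\|g(T-\tau)\|^2d\tau+o(\varepsilon). \label{power}
\end{equation}

(iii) \textit{For an open dense set of admissible profiles the integral in Eq.~(\ref{power}) is positive for all $T>0$. For $\gamma=0$ and any $q_0<0$, $\delta>0$, Eq.~(\ref{limit}) has a bullet solution}
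\begin{equation}
A=e^{i(bq_0^2+\delta)T}Q(Y,Z-2bq_0T) \label{bullet}
\end{equation}
\textit{with $Q$ admissible and $\|g\|$ a positive constant.}

Since $Y\pm\sqrt\varepsilon\kappa Z=\varepsilon^{3/2}[y\mp(t-z)\tan\alpha]$, Eq.~(\ref{beams}) describes two straight beams trailing the packet at the angles $\pm\alpha$. Their width is of order $\varepsilon^{-3/2}$ and their length is of order $\varepsilon^{-2}$. Each cross section is an undistorted copy of $g_\pm$ at the moment of emission, so the beams record the history of the collapse. Whenever the integral in Eq.~(\ref{power}) is positive, the fraction of the radiation outside any fixed angular neighborhood of these two rays tends to zero.

We begin the proof of (i) with an approximation principle. In the variables (\ref{scale}), Eq.~(\ref{model}) becomes
\begin{equation}
A_\varepsilon(T)=S_\varepsilon(T)A_0+i\int_0^TS_\varepsilon(T-T')F(A_\varepsilon(T'))\,dT', \label{duhamel}
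\end{equation}
where $S_\varepsilon(T)=e^{-(im_\varepsilon+\gamma)T}$ and
\begin{equation}
m_\varepsilon=\frac{h(\sqrt\varepsilon p,q)-q}{\varepsilon}+\frac{r(\varepsilon^{3/2}p,\varepsilon q)}{\varepsilon^2}. \label{symbol}
\end{equation}
Equation (\ref{limit}) has the same form with $S_0(T)=e^{-(im_0+\gamma)T}\Pi_-$. These multipliers have modulus at most one, and $F$ is Lipschitz on bounded sets of the algebra $H^2$. Each equation therefore has a unique solution for as long as its $H^2$ norm stays finite. Suppose that $A$ exists on $[0,T_1]$, and insert it into Eq.~(\ref{duhamel}). If the residual tends to zero in $H^2$ uniformly in $T$, Gronwall's inequality shows that $A_\varepsilon$ exists on $[0,T_1]$ and converges to $A$.

To estimate the residual we examine Eq.~(\ref{symbol}). By (D1) and (D2), its second term is bounded by $C(q^2+\varepsilon p^2)$ and tends to $bq^2$. For $q<0$ its first term equals
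\[
\frac{p^2}{\rho}\Big(\mu+\frac{|q|}{\rho+|q|}\Big),\qquad\rho=\sqrt{q^2+\varepsilon p^2}.
\]
Thus $m_\varepsilon\to m_0$ for $q<0$, whereas $m_\varepsilon\to-\infty$ for $q>0$. Moreover,
\begin{equation}
|m_\varepsilon|\le C(1+p^2+q^2)\times
\begin{cases}1+|q|^{-1},&q<0,\\ \varepsilon^{-1},&q>0.\end{cases} \label{mbound}
\end{equation}
For $q<0$ we have $|S_\varepsilon-S_0|\le\min(2,T_1|m_\varepsilon-m_0|)$, so this part of the residual vanishes by dominated convergence. For $q>0$ we approximate $F(A)$, uniformly in $H^2$, by a step function of time. Integration over one step gives a multiplier bounded by $\min(T_1,2/|m_\varepsilon|)$, and dominated convergence applies again. Hence $A_\varepsilon\to A$ on every closed interval on which $A$ exists.

We next prove the bound (\ref{arrest}). Fix $Y$, and let $n(Y)$ and $\varpi(Y)$ be the one-dimensional integrals of $|\hat A|^2$ and $|q||\hat A|^2$, with the transform taken in $Z$ only. The spectrum is one-sided, so the convolution that gives the transform of $A^2$ runs over an interval of length $|q|$. By the Cauchy--Schwarz inequality,
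\[
|\widehat{A^2}(q)|^2\le\frac{|q|}{2\pi}\int_q^0|\hat A(q')|^2|\hat A(q-q')|^2dq' .
\]
Integration over $q$ gives the inequality $\int|A|^4dZ\le n\varpi/\pi$ of Ref.~\cite{Pocovnicu}. In addition,
\[
\sup_Yn\le\int\Big|\int\bar A\,\partial_YA\,dZ\Big|dY\le\sqrt{PK/\beta},
\]
where we assigned the weights $|q|^{1/2}$ and $|q|^{-1/2}$ to the two factors. Since $\int\varpi\,dY=P$, we obtain
\begin{equation}
\int|A|^4\le\frac1\pi\sqrt{P^3K/\beta}. \label{GN}
\end{equation}
At fixed momentum $P$, the focusing energy thus grows at most as the square root of the kinetic energy. This is what arrests the collapse.

To justify the balance laws, replace $\Pi_-$ by the projector onto $1/j<-q<j$, $|p|<j$, and project $A_0$ likewise. The result is an ordinary differential equation in $L^2$ for smooth functions. The cubic term does not change $P$, because $\int\partial_Z|A|^4=0$. Direct differentiation and Eq.~(\ref{GN}) give
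\[
\dot P=-2\gamma P,\quad
\dot E=-2\gamma\Big(K-\int|A|^4\Big)\le\frac{\gamma P^3}{2\pi^2\beta}.
\]
Hence $E(T)\le E(0)+P(0)^3/(12\pi^2\beta)$. Equation (\ref{GN}) also gives $K\le2E+P^3/(4\pi^2\beta)$, and Eq.~(\ref{arrest}) follows for the truncated solutions. These converge to $A$ as $j\to\infty$, by the same approximation principle. Fatou's lemma transfers the bound to $A$.

It remains to exclude blow-up of the $H^2$ norm. We use a one-dimensional Strichartz estimate with values in a transverse Sobolev space, in the manner of Ref.~\cite{TV}. Let $X=L^2_ZH^{2/3}_Y$. Since $|p|^{4/3}\le p^2/|q|+q^2$ and $\|A\|$ does not increase, Eq.~(\ref{arrest}) gives $\|A\|_X\le R$ with $R$ independent of time.

For all $p$ and all $q<0$ we have $\partial_q^2m_0\ge2b$. Van der Corput's lemma \cite{Stein} states that $|\int e^{i\phi}|\le C\lambda^{-1/2}$ over any interval on which $|\phi''|\ge\lambda$. The kernel of $e^{-im_0T}\Pi_-$ in $Z$ is therefore bounded by $C|T|^{-1/2}$, uniformly in $p$. The standard duality argument with the Hardy--Littlewood--Sobolev inequality then yields
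\[
\|S_0(T)f\|_{L^4_TL^\infty_ZH^{2/3}_Y}\le C\|f\|_X .
\]
Put $N(T)=\sup_Z\|A(\cdot,Z,T)\|_{H^{2/3}}$, which is continuous while $A$ exists. The space $H^{2/3}(\mathbb R)$ is an algebra, so $\|F(A)\|_X\le CRN^2$. On any time interval $I$ this gives
\[
\|N\|_{L^4(I)}\le CR+CR\,|I|^{1/2}\|N\|^2_{L^4(I)} .
\]
By continuity, $\|N\|_{L^4(I)}\le2CR$ whenever $|I|$ is below a length that depends only on $R$. Thus $\int N^2dT$ is finite over any bounded part of the interval of existence. Finally,
\[
\|F(A)\|_{H^2}\le C\sup|A|^2\|A\|_{H^2}\le CN^2\|A\|_{H^2},
\]
and Gronwall's inequality keeps $\|A\|_{H^2}$ finite. This completes the proof of (i).

We turn to (ii). The radiation vanishes in the limit just taken, so a finer estimate is needed. Fix $T_1$ and define
\[
\|f\|_*=\int dZ\Big(\int_0^{T_1}\!\!\int|f|^2\,dY\,dT\Big)^{1/2}.
\]
Let $\Pi_\varepsilon$ project onto the box of (D3), that is, onto $|p|<k_1\varepsilon^{-3/2}$, $0<q<k_1/\varepsilon$. Put
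\[
R_\varepsilon f(T)=i\,\Pi_\varepsilon\int_0^TS_\varepsilon(T-T')f(T')\,dT' .
\]
The $H^2$ norm of $A_\varepsilon$ is bounded, so the backward waves outside the box have norm $O(\varepsilon^2)$:
\begin{equation}
\|\Pi_+A_\varepsilon-R_\varepsilon F(A_\varepsilon)\|\le C\varepsilon^2. \label{box}
\end{equation}
Inside the box, (D3) gives
\begin{equation}
|m_\varepsilon(p,q)-m_\varepsilon(p,q')|\ge|q-q'|/\varepsilon . \label{mono}
\end{equation}
Consequently $\int u(m_\varepsilon)\,dq\le\varepsilon\int u(m)\,dm$ for every $u\ge0$. In $R_\varepsilon f$ we write the transform in $Z$ as an integral and take it outside the norm by Minkowski's inequality. We then change from $q$ to $m$ and apply Plancherel's theorem in time. The result is a local smoothing estimate \cite{KPV},
\begin{equation}
\|R_\varepsilon f(T)\|\le\sqrt\varepsilon\,\|f\|_* . \label{kato}
\end{equation}

To use it we must control $F(A_\varepsilon)$ in the norm $\|\cdot\|_*$. Let $[f]=\|\,|f|^2\|_*^{1/2}$, which is the norm of $L^2_ZL^4_{Y,T}$. Suppose that $f(T)$ is bounded in $H^2$ on $[0,T_1]$, with $\|f\|\le x$ and $\|\partial_Tf\|\le L$, where $L\ge1$. Then
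\begin{equation}
[f]^2\le Cx^{5/4}L^{1/2}. \label{interp}
\end{equation}
Indeed, at fixed $Z$,
\begin{align*}
\iint|f|^4&\le\int\sup_T|f|^2dY\int\sup_Y|f|^2dT\\
&\le C|f|_2^2\,\big(|f|_2+|\partial_Tf|_2\big)\,|\partial_Yf|_2 ,
\end{align*}
where $|\cdot|_2$ is the norm of $L^2_{Y,T}$. Take the square root and integrate over $Z$ by H\"older's inequality. Equation (\ref{interp}) then follows from $\|\partial_Yf\|^2\le\|f\|\,\|f\|_{H^2}$.

We apply this first to the part of $A_\varepsilon$ with $2^{-j}<-q\le2^{1-j}$, $j\ge1$. At each time,
\[
\sup_q\|\widehat{F(A_\varepsilon)}\|_{L^2_p}\le\sup|A_\varepsilon|\,\|A_\varepsilon\|_{L^2_ZL^\infty_Y}\|A_\varepsilon\|\le C .
\]
Together with Eq.~(\ref{duhamel}) and admissibility, this gives $x\le C2^{-j/2}$. Equation (\ref{mbound}) gives $L\le C2^j$. The norms $[\,\cdot\,]$ of these parts are therefore at most $C2^{-j/16}$, which is summable. For the part with $q<-1$ both $x$ and $L$ are bounded. Hence $[\Pi_-A_\varepsilon]\le C$.

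For the backward part let $x_\varepsilon=\sup_T\|\Pi_+A_\varepsilon\|$. Here $L\le C/\varepsilon$, so $[\Pi_+A_\varepsilon]^2\le Cx_\varepsilon^{5/4}\varepsilon^{-1/2}$. Since $\|F(A_\varepsilon)\|_*\le C[A_\varepsilon]^2$, Eqs.~(\ref{box}) and (\ref{kato}) yield
\[
x_\varepsilon\le C\sqrt\varepsilon+Cx_\varepsilon^{5/4}.
\]
By (i), $x_\varepsilon\to0$, so the last term can be absorbed and $x_\varepsilon\le C\sqrt\varepsilon$. Thus $[A_\varepsilon]$ is bounded, and $[A]$ is finite by Fatou's lemma. It follows that
\[
\|F(A_\varepsilon)-F(A)\|_*\le C\sup|A_\varepsilon-A|\,\big([A_\varepsilon]^2+[A]^2\big)\to0 .
\]
We have shown that $\Pi_+A_\varepsilon=R_\varepsilon F(A)+o(\sqrt\varepsilon)$ in $L^2$.

We now evaluate $R_\varepsilon f$ for a fixed $f$ with $\|f\|_*<\infty$. On the cone, the resonance condition $h=k_z$ factorizes as
\[
(1+c)\,[(1+\mu)c-\mu]=0 .
\]
The root $c=-1$ is the packet itself. The other root, $c=\sin\alpha$, is the pair of straight rays $k_z=\kappa|k_y|$. On these rays Eq.~(\ref{vg}) gives $1-v_z=U$ and $|v_y|=\kappa U$. Substitute
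\[
q=\sqrt\varepsilon\,\kappa|p|+\varepsilon\xi,\qquad dq=\varepsilon\,d\xi .
\]
For fixed $\xi$ and $p\ne0$ this point lies in the box when $\varepsilon$ is small. By Eq.~(\ref{symbol}) and the homogeneity of $h$, we have $m_\varepsilon\to-U\xi$ there.

First take $f=\phi(Y)\psi(Z)\chi(T)$, where $\psi\in L^1$, $\chi\in C^1$, and $\hat\phi$ is continuous with compact support away from $p=0$. Pointwise in $(p,\xi)$,
\begin{equation}
\widehat{R_\varepsilon f}\to\frac{i}{\sqrt{2\pi}}\int_0^Te^{(iU\xi-\gamma)\tau}\,\hat g(p,T-\tau)\,d\tau , \label{spectrum}
\end{equation}
where now $g=\int f\,dZ$. At $\xi=0$ we have $m_\varepsilon=O(\varepsilon)$ on the support of $\hat\phi$, so Eq.~(\ref{mono}) gives $|m_\varepsilon|\ge|\xi|-1$. Integration by parts in time then bounds $|\widehat{R_\varepsilon f}|$ by $C|\hat\phi(p)|/(1+|\xi|)$. By dominated convergence, Eq.~(\ref{spectrum}) holds in $L^2(dp\,d\xi)$. Its error in $L^2(dp\,dq)$ is therefore $o(\sqrt\varepsilon)$.

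The substitution $Z=-U\tau/\varepsilon$ shows that the right side of Eq.~(\ref{spectrum}) is exactly the Fourier transform of Eq.~(\ref{beams}). Its squared norm is the first term of Eq.~(\ref{power}), which is at most $\varepsilon\|f\|_*^2$. Finite sums of the above products are dense in the norm $\|\cdot\|_*$. This bound and Eq.~(\ref{kato}) thus extend the result to every $f$, and the choice $f=F(A)$ proves (ii).

To prove (iii), insert Eq.~(\ref{bullet}) into Eq.~(\ref{limit}). For $q<0$ this gives
\begin{equation}
\ell\hat Q=\widehat{F(Q)},\qquad\ell=\delta+b(q-q_0)^2+\beta p^2/|q| . \label{profile}
\end{equation}
We maximize $\int|Q|^4$ over functions with $\Pi_+Q=0$ and $\int\ell|\hat Q|^2=1$. The function $\ell^{-\nu}$ is integrable for $\nu>5/4$. By the H\"older and Hausdorff--Young inequalities, the constraint bounds the $L^4$ and $L^6$ norms of $Q$. It also makes the part of $Q$ with spectrum outside a large disk uniformly small in $L^4$.

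Along a maximizing sequence the remaining part is bounded below in $L^4$ and above in $L^2$. Its maximum is therefore bounded below. After translations, a subsequence has a nonzero weak limit $Q$. Since $\ell\ge C^{-1}(1+p^2+q^2)^{2/3}$, we may assume convergence almost everywhere. Put $\lambda=\int\ell|\hat Q|^2\in(0,1]$, and let $M$ be the supremum. The Brezis--Lieb lemma \cite{BL} splits the quartic integral between the limit and the remainder, which gives
\[
M\le\int|Q|^4+M(1-\lambda)^2\le M[\lambda^2+(1-\lambda)^2].
\]
Hence $\lambda=1$ and $Q$ is a maximizer.

The quartic integral is proportional to $\|\hat Q*\hat Q\|^2$, so replacing $\hat Q$ by $|\hat Q|$ cannot decrease it \cite{LS}. After multiplication by a positive constant we obtain a solution of Eq.~(\ref{profile}) with $\hat Q\ge0$. Since $F(Q)\in L^2$, this equation gives $Q\in H^{4/3}$ and then $Q\in H^{8/3}$. Since $F(Q)\in L^1$, its transform is bounded and continuous. As $\ell^{-2}/|q|$ is integrable, $Q$ is admissible.

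The set $\Sigma$ of points with $q<0$ and $\hat Q>0$ is open and nonempty. The transform of $F(Q)$ is positive on $\Sigma+\Sigma-\Sigma$, which contains every point within some fixed distance of $\Sigma$. By Eq.~(\ref{profile}), $\Sigma$ is therefore the whole half-plane. The transform of $F(Q)$ is then positive on the line $q=0$ as well, so $g\ne0$.

For any admissible $A_0$, the initial value of $g$ for the profile $A_0+\eta Q$ is a cubic polynomial in the real number $\eta$, with nonzero leading coefficient. It vanishes for at most three values of $\eta$. Since $g$ is continuous in the profile and in time, (iii) follows.

In the time $t$, the bullet (\ref{bullet}) radiates action at the relative rate $\varepsilon^3\|g\|^2/(U\|Q\|^2)$. At fixed shape this is proportional to the cube of its amplitude. The form of $g$ also explains why the beams accompany collapse. Only triples of longitudinal wave numbers with $q_1+q_2=q_3$ contribute to $g$. Thus $g=0$ for a spectrum confined within one octave, and the emission becomes strong only when the packet is about as short as its carrier wavelength.

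We can now compare the beams with caustics. Differentiation of Eq.~(\ref{vg}) for $0<\theta<\pi/2$ gives
\[
\frac{dv_y}{d\theta}=cJ,\quad\frac{d|v_z|}{d\theta}=sJ,\quad J=1+2\mu-3(1+\mu)s^2 .
\]
The slowness curves of the cone have zero curvature at $J=0$. The Galilean construction of Ref.~\cite{KSH}, $\tan\alpha_c=v_y/(1+|v_z|)$, gives at this point
\begin{equation}
\tan\alpha_c=\frac{2(1+2\mu)^{3/2}}{2(2+\mu)^{3/2}+3\sqrt{3(1+\mu)}} . \label{caustic}
\end{equation}
The function $v_y-\kappa(1+|v_z|)$ vanishes on the resonant ray $c=\kappa s$. Its derivative $(c-\kappa s)J$ does not vanish between that ray and the caustic one. Hence $\alpha_c=\alpha$ only if the two rays coincide. This requires $3\mu^2=(1+\mu)(2+\mu)$, that is, $\mu=2$. At every other field the caustic direction receives a vanishing fraction of the radiation.

The origin of the difference is the carrier wave number $k_0$ of the bullet. A point source drives waves on the line $\omega=\omega_0+vk_z$, whereas a packet drives them on $\omega=\omega_0+v(k_z-k_0)$. The second line passes within $O(\varepsilon^2)$ of the apex of the cone. The resonant wave vectors then lie along two straight rays, and all waves on a ray have the same group velocity, as in a Mach cone. Since $h>0$ on these rays, the beams consist of surface waves just above $\omega_\perp$.

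The experiment of Ref.~\cite{KSH} used $H=1831$~Oe, $d=5~\mu$m and 20~ns pulses at 7.125~GHz. With the standard YIG values $4\pi M_s=1750$~G and 2.8~MHz/Oe we find $\mu=0.956$, $v_0=2.75$~cm/$\mu$s and $\varepsilon\approx0.05$. The pulse is about one carrier wavelength long. The units of $Y$ and $T$ are about 0.4~mm and 70~ns, so the scaling (\ref{scale}) suits this experiment.

Equation (\ref{angle}) gives $2\alpha=58.5^\circ$ with no fitted parameter. The measured value is $64^\circ$, which the finite-wavelength calculation of Ref.~\cite{KSH} matches better than our leading-order formula. The difference, 0.05~rad per beam, is below the scale $\sqrt\varepsilon\approx0.2$~rad of the beam aperture. At this field Eq.~(\ref{caustic}) gives $2\alpha_c=59.4^\circ$, so the two mechanisms are almost indistinguishable there. At $H=7$~kOe the long-wave values are $2\alpha=23.1^\circ$ and $2\alpha_c=32.6^\circ$, which allows a direct test.

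Our results concern the model (\ref{model}) in an unbounded film, on times of order $\varepsilon^{-2}$. They give no rate of convergence in $\varepsilon$. Nor do they cover the longer times over which a finite fraction of the packet is radiated.

In conclusion, we have derived the emission of narrow beams by an intense spin-wave packet from the nonlinear equation itself. In the long-wave limit the one-sided spectrum and the bounded momentum arrest the collapse for any strength of self-focusing. The backward radiation forms two Mach beams, whose field and power are given by Eqs.~(\ref{beams}) and (\ref{power}). Their direction depends only on the ratio of the magnetization to the applied field.

\begin{thebibliography}{99}
\bibitem{Wai} P.~K.~A. Wai, H.~H. Chen, and Y.~C. Lee, Phys. Rev. A \textbf{41}, 426 (1990).
\bibitem{Akhmediev} N. Akhmediev and M. Karlsson, Phys. Rev. A \textbf{51}, 2602 (1995).
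\bibitem{Moston} A.~J. Moston-Duggan, M.~A. Porter, and C.~J. Lustri, J. Nonlinear Sci. \textbf{33}, 12 (2023).
\bibitem{Karpman} V.~I. Karpman, Phys. Lett. A \textbf{160}, 531 (1991).
\bibitem{Roger} T. Roger \textit{et al.}, Phys. Rev. A \textbf{90}, 033816 (2014).
\bibitem{Buttner} O. B\"uttner \textit{et al.}, Phys. Rev. B \textbf{61}, 11576 (2000).
\bibitem{KSH} M.~P. Kostylev, A.~A. Serga, and B. Hillebrands, Phys. Rev. Lett. \textbf{106}, 134101 (2011); arXiv:1101.1696.
\bibitem{Camley} V. Veerakumar and R.~E. Camley, Phys. Rev. B \textbf{74}, 214401 (2006).
\bibitem{Schneider} T. Schneider \textit{et al.}, Phys. Rev. Lett. \textbf{104}, 197203 (2010).
\bibitem{Sebastian} T. Sebastian \textit{et al.}, Phys. Rev. Lett. \textbf{110}, 067201 (2013).
\bibitem{Wartelle} A. Wartelle, F. Vilsmeier, T. Taniguchi, and C.~H. Back, Phys. Rev. B \textbf{107}, 144431 (2023).
\bibitem{Vilsmeier} F. Vilsmeier and C. Back, arXiv:2607.08295.
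\bibitem{Yan} M. Yan, A. K\'akay, C. Andreas, and R. Hertel, Phys. Rev. B \textbf{88}, 220412(R) (2013).
\bibitem{Iacocca} E. Iacocca and M.~A. Hoefer, arXiv:1610.08940.
\bibitem{DE} R.~W. Damon and J.~R. Eshbach, J. Phys. Chem. Solids \textbf{19}, 308 (1961). In our variables their relation is $k^2+2k\mu_1\Phi(\sigma)+\mu_1^2\sigma-\mu_2^2k_y^2=0$, where the permeability components satisfy $\mu_1=w/(1+w)$ and $\mu_2^2=(1+\mu+\mu w)/(1+w)^2$.
\bibitem{KP} B.~B. Kadomtsev and V.~I. Petviashvili, Sov. Phys. Dokl. \textbf{15}, 539 (1970).
\bibitem{GG} P. G\'erard and S. Grellier, Anal. PDE \textbf{5}, 1139 (2012).
\bibitem{Pocovnicu} O. Pocovnicu, Anal. PDE \textbf{4}, 379 (2011).
\bibitem{TV} N. Tzvetkov and N. Visciglia, Commun. Partial Differ. Equ. \textbf{37}, 125 (2012).
\bibitem{Stein} E.~M. Stein, \textit{Harmonic Analysis} (Princeton University Press, Princeton, 1993), Chap.~VIII.
\bibitem{KPV} C.~E. Kenig, G. Ponce, and L. Vega, Indiana Univ. Math. J. \textbf{40}, 33 (1991).
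\bibitem{BL} H. Brezis and E. Lieb, Proc. Am. Math. Soc. \textbf{88}, 486 (1983). If $Q_j$ is bounded in $L^4$ and $Q_j\to Q$ almost everywhere, then $\int|Q_j|^4-\int|Q_j-Q|^4\to\int|Q|^4$.
\bibitem{LS} For this use of Fourier positivity see E. Lenzmann and J. Sok, Int. Math. Res. Not. \textbf{2021}, 15040 (2021).
\end{thebibliography}
\end{document}
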